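\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,label=\textup{\alph*.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\newcommand{\Mk}{$(\mathrm{M}_k)$}
\newcommand{\Mkd}{$(\mathrm{M}_k^*)$}
\newcommand{\Ek}{$(\mathrm{E}_k)$}
\newcommand{\Ekd}{$(\mathrm{E}_k^*)$}
\newcommand{\Ck}{$(\mathrm{C}_k)$}
\newcommand{\V}{\mathsf{V}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[The Kahn--Saks extremals by deletion]
{The Extremals of the Kahn--Saks Inequality by Deletion}
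\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kahn--Saks inequality asserts that the linear extensions of a poset,
counted by the distance between two marked elements, form a log-concave
sequence. Van Handel, Yan and Zeng determined all its equality cases,
using the classification of the extremals of the Alexandrov--Fenchel
inequality and an analysis of the faces of the Kahn--Saks polytopes. We
give a short proof of their full theorem that needs neither. Its only
deep input is the Alexandrov--Fenchel inequality itself. The main point
is that, under a simple combinatorial hypothesis, a geometric progression
survives the deletion of a minimal element, so that one can argue by
induction on the poset.
\end{abstract}

\maketitle

\section{Introduction}

Nonnegative numbers $a_1,a_2,\ldots$ form a \emph{log-concave} sequence
when
\[
  a_k^2\ge a_{k-1}a_{k+1}\qquad\text{for all }k\ge2.
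\]
If $a_k>0$, equality at $k$ says that $a_{k-1},a_k,a_{k+1}$ are in
geometric progression. Once a counting sequence is known to be
log-concave, one would like to know which progressions it can contain,
and what they reveal about the objects being counted.

Linear extensions of posets give rise to two classical log-concave
sequences. Stanley \cite{Sta81} counted them by the rank of one marked
element, and Kahn and Saks \cite{KS84} by the difference of the ranks of
two. In both cases the counts are mixed volumes, and log-concavity comes
from the Alexandrov--Fenchel inequality. The equality cases of Stanley's
inequality were found by Shenfeld and van Handel \cite[\S15]{SvH23}, as an
application of their classification of the Alexandrov--Fenchel extremals
for polytopes. Chan and Pak \cite{CP24} reproved this result with the
combinatorial atlas, and Virtanen \cite{Vir26} has recently shown by a
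coupling argument that Stanley's sequence admits only the ratio $1$.

The Kahn--Saks inequality has been more resistant. Chan, Pak and Panova
\cite{CPP23} treated a class of posets of width two, conjectured a
description of the progressions of ratio $1$ in general, and reported that
the atlas did not seem to apply. The complete answer is due to van
Handel, Yan and Zeng \cite{vHYZ24} (see also \cite{Yan24}): the ratio must
be $1$ or $2$, and both cases can be recognized explicitly from the poset.
Their proof, the only one we know of, starts from the classification in
\cite{SvH23}.

The purpose of this paper is to prove their theorem, in full, with no
deeper geometry than Kahn and Saks needed for the inequality. Apart from
the textbook facts on mixed volumes that are stated in
section~\ref{sec:geom}, the proof is self-contained.

\subsection{Main results}

Let $P$ be a poset with $n$ elements, two of which, $x\not\ge y$, are
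marked. A \emph{linear extension} is an order-preserving bijection
$f:P\to[n]$, which we identify with the word $f^{-1}(1)\cdots f^{-1}(n)$.
Its \emph{gap} is $f(y)-f(x)$. For $j\ge1$, let $N_j=N_j(P)$ count the
linear extensions with gap $j$.

\begin{thm}[Kahn--Saks inequality \cite{KS84}]
\label{thm:ks}
For every $k\ge2$, $N_k^2\ge N_{k-1}N_{k+1}$.
\end{thm}

\begin{notation*}
We write $z\parallel z'$ for incomparability, $z\lessdot z'$ for a cover
relation, and $r_+=\max(r,0)$. Subscripts on a set select the elements
with the indicated properties; for instance,
$P_{x<\cdot<y}=\{z\in P:x<z<y\}$ and
$P_{>x,\parallel y}=\{z\in P:z>x,\ z\parallel y\}$. Subsets of $P$ carry
the induced order, and keep the marks $x,y$ if they contain them.
\end{notation*}

The trivial equality cases are those with $N_k=0$. They are described by
the following known lemma \cite[Theorem 8.5]{CPP23}.

\begin{lem}[Vanishing condition]
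\label{lem:vanish}
For $k\ge1$, we have $N_k>0$ if and only if
\[
  |P_{x<\cdot<y}|+1\le k\le n-1-|P_{<x}|-|P_{>y}|.
\]
\end{lem}

The next three theorems are the main results of \cite{vHYZ24}. In each of
them, we assume that $2\le k\le n-2$ and $N_k>0$.

\begin{thm}[Geometric progressions]
\label{thm:geom}
The equality $N_k^2=N_{k-1}N_{k+1}$ holds if and only if
$N_{k+1}=N_k=N_{k-1}$ or $N_{k+1}=2N_k=4N_{k-1}$.
\end{thm}

The two kinds of progression are governed by five conditions on the poset.

\begin{defn}
\label{defn:cond}
Following \cite{vHYZ24}, we use these labels.
\begin{itemize}[leftmargin=3.2em,itemsep=2pt]
\item[\Mk] Every $z\in P_{>x,\not\ge y}$ has $|P_{<z}|+|P_{>y}|>n-k$.
\item[\Mkd] Every $z\in P_{<y,\not\le x}$ has $|P_{>z}|+|P_{<x}|>n-k$.
\item[\Ek] Every $z<x$ has $|P_{z<\cdot<y}\cup\{x\}|>k$, and
$|P_{<y}\cup\{x\}|>k$.
\item[\Ekd] Every $z>y$ has $|P_{x<\cdot<z}\cup\{y\}|>k$, and
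$|P_{>x}\cup\{y\}|>k$.
\item[\Ck] If $z\in P_{<y,\parallel x}$ is below
$z'\in P_{>x,\parallel y}$, then $|P_{z<\cdot<y}|+|P_{x<\cdot<z'}|>k-2$.
\end{itemize}
\end{defn}

\begin{thm}[Flat progressions]
\label{thm:flat}
These statements are equivalent.
\begin{enumerate}
\item $N_{k+1}=N_k=N_{k-1}$.
\item Some $z\in\{x,y\}$ has the property that, in every linear extension
with gap $k$, it has a neighbor on each side and is incomparable to both.
\item $P$ satisfies both \Mk{} and \Ek{}, or both \Mkd{} and \Ekd{}.
\end{enumerate}
\end{thm}

\begin{thm}[Doubling progressions]
\label{thm:double}
These statements are equivalent.
\begin{enumerate}
\item $N_{k+1}=2N_k=4N_{k-1}$.
\item $P=P_{\le x}\cup P_{<y,\parallel x}\cup P_{\ge y}\cup
P_{>x,\parallel y}$, and any linear extensions $p$ of
$P_{<x}\cup P_{<y,\parallel x}$ and $q$ of $P_{>y}\cup P_{>x,\parallel y}$
meet three requirements: $p$ ends with $k$ letters incomparable to $x$;
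$q$ begins with $k$ letters incomparable to $y$; and for $1\le i\le k-1$,
the last $i$ letters of $p$ are incomparable to the first $k-i$ letters
of $q$.
\item $P_{x<\cdot<y}$ and $P_{\parallel x,\parallel y}$ are empty, and $P$
satisfies \Ek{}, \Ekd{} and \Ck{}.
\end{enumerate}
\end{thm}

\begin{rem}[Conventions]
\label{rem:conv}
As noted in \cite{vHYZ24}, one may assume that $x<y$, and \emph{we do so
from now on}. To justify this, add the relations $u<v$ for all $u\le x$
and $v\ge y$. The linear extensions of the resulting poset are those of
$P$ with positive gap. The sets $P_{\le x}$ and $P_{\ge y}$, their internal
orders, and all relations involving an element outside them are
unchanged. Hence so are $P_{x<\cdot<y}$, $P_{\parallel x,\parallel y}$,
\Mk{}, \Mkd{}, \Ck{} and Theorem~\ref{thm:double}(b). The same goes for
Theorem~\ref{thm:flat}(b), since for $k\ge2$ the neighbors of $x$ precede
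$y$ and those of $y$ follow $x$. Finally, the first clause of \Ek{} need
only be tested for $z\lessdot x$, and the second only when $x$ is minimal;
the sets involved are then unchanged. The case of \Ekd{} is symmetric.

Reversing the order and exchanging the roles of $x$ and $y$ preserves the
numbers $N_j$ and interchanges the starred and unstarred conditions. We
call this \emph{duality}.
\end{rem}

\subsection{Discussion}

\subsubsection{The mechanism}

For $k\ge2$ and $\rho>0$, call $P$ \emph{$\rho$-extremal at $k$} if
\[
  N_{k+1}=\rho N_k=\rho^2N_{k-1}>0.
\]
Our key observation (Proposition~\ref{prop:peel}) is that if $P$ is
$\rho$-extremal at $k$ and \Ek{} fails, then $P_{\ge x}$ is $\rho$-extremal
at $k$ too. It is proved by deleting minimal elements one at a time. If
\Ekd{} also failed, we could continue from the top until only
$P_{x\le\cdot\le y}$ remained. This is absurd, because all linear
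extensions of that interval have the same gap. Thus \Ek{} or \Ekd{} holds,
and moving $x$ or $y$ by one place then yields both $\rho\ge1$ and the
description of the flat progressions.

The bound $\rho\ge1$ holds for every marked poset, and the rest of the
proof applies it to two auxiliary ones. The first shows that $\rho>1$
forces both \Ek{} and \Ekd{}. In that case the differences of
$N_1,\ldots,N_{k+1}$ are themselves log-concave, which extends the
progression back to $N_1$. The second auxiliary poset has $y$ below $x$. If
$1<\rho<2$, it would be extremal with ratio $2-\rho<1$. This is where the
value $2$ comes from.

\subsubsection{Relation to earlier work}

The proof in \cite{vHYZ24} has three stages. The classification in
\cite{SvH23} first shows that two polytopes, after scaling and
translation, have the same supporting hyperplanes in certain directions.
Face dimensions are then computed for three families of normal vectors in
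order to find such directions. Finally, the resulting linear equations for
the translation vector are analyzed. None of these stages is needed here.
Nor do we use the equality cases of Stanley's inequality.

Several ingredients are borrowed. The elementary arguments of
section~\ref{sec:easy} are essentially those of \cite[\S8]{CPP23} and
\cite[\S2]{vHYZ24}; in particular, the encoding in Lemma~\ref{lem:split}
comes from \cite{vHYZ24}. Lemma~\ref{lem:mvol} is due to Kahn and Saks, and
Lemma~\ref{lem:G} is a variation on it. The first-variation argument in
Lemma~\ref{lem:delete} is the easy, classical criterion for equality that
goes back to Alexandrov (see \cite[Lemma 2.5]{SvH23}). The idea of passing
equality to smaller instances, by writing a vanishing quantity as a sum of
terms of one sign, underlies both \cite{SvH23} and the local-global
principle of \cite[Theorem 7.1]{CP24}. Chan and Pak's treatment of
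Stanley's inequality, which removes extreme elements of the poset, is the
closest precedent for Proposition~\ref{prop:peel}. Combining a one-sided
bound on the ratio with reversal of Stanley's sequence appears in
\cite[Proposition 10.6]{CP23} and \cite{Vir26}. Lastly, the comparison of
small positive and negative gaps in Lemma~\ref{lem:two} is modeled on
similar comparisons in \cite{KS84}.

\subsection{Organization of this paper}

Section~\ref{sec:easy} treats the elementary implications.
Section~\ref{sec:geom} contains all of the geometry, and
section~\ref{sec:peel} the induction on the poset.
Theorems~\ref{thm:geom}, \ref{thm:flat} and \ref{thm:double} are completed
in section~\ref{sec:proof}.

\section{Sufficiency}
\label{sec:easy}

In this section we translate the conditions of Definition~\ref{defn:cond}
into statements about words, and deduce that they suffice for equality.
Set
\[
  Q:=P\setminus\{x,y\},\qquad D:=Q_{<y},\qquad U:=Q_{>x}.
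\]
Then $D$ is a lower set and $U$ is an upper set of $Q$. Since $x<y$,
\begin{equation}
\label{eq:E}
\begin{aligned}
  (\mathrm E_k)&\iff |D|\ge k\text{ and }|D_{>u}|\ge k\text{ for all }u<x,\\
  (\mathrm E_k^*)&\iff |U|\ge k\text{ and }|U_{<v}|\ge k\text{ for all }v>y.
\end{aligned}
\end{equation}
We start with a standard way of shortening the gap.

\begin{lem}
\label{lem:eject}
In a linear extension, the last letter between $x$ and $y$ that is not
below $y$, if there is one, can be moved to the place just after $y$.
Dually, the first letter between $x$ and $y$ that is not above $x$ can be
moved to the place just before $x$. Either move gives a linear extension
whose gap is smaller by one.
\end{lem}

\begin{proof}
In the first move the letter passes only elements of $P_{\le y}$, and it
is below none of them. The second move is dual.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vanish}]
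Every gap clearly lies between the stated bounds. The upper bound is
attained by listing $P_{\le x}$ first and $P_{\ge y}$ last. By
Lemma~\ref{lem:eject}, any gap that exceeds the lower bound can be reduced
by one.
\end{proof}

Let $B_j$ count the linear extensions with gap $j$ in which the letter
directly after $x$ is above $x$.

\begin{lem}
\label{lem:swap}
Let $k\ge2$.
\begin{enumerate}
\item Assume \Ek{}, and let $1\le j\le k$. In every linear extension with
gap $j$, $x$ is directly preceded by a letter incomparable to it.
Moreover, $N_{j+1}=N_j+B_{j+1}$.
\item \Mk{} implies $B_k=0$. The converse holds if $N_{k-1}>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $x$ were the first letter, all of $D$ would lie among the $j-1<k$
letters between $x$ and $y$. If $x$ were directly preceded by some $u<x$,
the same would be true of $D_{>u}$. Both contradict \eqref{eq:E}.
Interchanging $x$ with its predecessor is therefore a bijection from the
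extensions with gap $j$ onto the extensions with gap $j+1$ that are not
counted by $B_{j+1}$.

(b) Suppose that $f$ is counted by $B_k$, and let $z$ be the letter after
$x$. Then $z\in P_{>x,\not\ge y}$ and
$|P_{<z}|+|P_{>y}|\le f(x)+n-f(y)=n-k$, so \Mk{} fails.

Conversely, let $z$ violate \Mk{}. Lowering $z$, we may assume
$x\lessdot z$. There is a linear extension that begins with
$P_{<z}\setminus\{x\}$, continues with $xz$, and ends with $P_{\ge y}$. Its
gap is $n-|P_{>y}|-|P_{<z}|\ge k$. As long as the gap exceeds $k$, at least
$k-1$ letters lie between $z$ and $y$. One of them is outside
$P_{x<\cdot<y}$, because $N_{k-1}>0$ gives $|P_{x<\cdot<y}|\le k-2$. So
Lemma~\ref{lem:eject} lets us move a letter other than $z$, which keeps
$x$ and $z$ adjacent. We eventually reach gap $k$, and hence $B_k>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}:
\textup{(c)$\Rightarrow$(b)$\Rightarrow$(a)}]
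By Lemma~\ref{lem:swap}, \Ek{} and \Mk{} give (b) with $z=x$. Dually,
\Ekd{} and \Mkd{} give (b) with $z=y$. If (b) holds, interchanging $z$ with
its left or its right neighbor injects the extensions with gap $k$ into
those with gap $k-1$, and also into those with gap $k+1$. Thus
$N_{k\pm1}\ge N_k>0$, and Theorem~\ref{thm:ks} forces both to be
equalities.
\end{proof}

We turn to the doubling progressions. Note that $D\cap U=P_{x<\cdot<y}$
and $Q\setminus(D\cup U)=P_{\parallel x,\parallel y}$. We say that $P$ is
\emph{split} if both sets are empty.

\begin{lem}
\label{lem:split}
Conditions \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:double} are
each equivalent to the statement that $P$ is split and $N_{k+1}=2^kN_1$.
They imply condition \textup{(a)}.
\end{lem}

\begin{proof}
Both (b) and (c) begin by requiring that $P$ be split, so assume that it
is. Then $D=P_{<x}\cup P_{<y,\parallel x}$ and
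$U=P_{>y}\cup P_{>x,\parallel y}$. Apart from $x<y$, no element of
$U\cup\{x\}$ is below an element of $D\cup\{y\}$.

In any linear extension, $D$ precedes $y$ and $U$ follows $x$. An extension
with gap $j+1$ thus has the form $p'\,x\,s\,y\,q''$, where $p=p'p''$ and
$q=q'q''$ are linear extensions of $D$ and $U$, and $s$ is a shuffle of
$p''$ and $q'$ of length $j$. It is determined by $p$, $q$, and the pattern
in $\{D,U\}^j$ that records where the letters of $s$ come from.
Conversely, such a triple comes from a linear extension exactly when $p$
and $q$ are long enough to fill the pattern, no letter of $p''$ is below
$x$, no letter of $q'$ is above $y$, and no letter of $q'$ precedes in $s$
a letter of $p''$ that is below it.

It follows that $N_1$ is the number of pairs $(p,q)$, and that
$N_{j+1}\le2^jN_1$ with equality if and only if every triple occurs. If
(b) holds, we have equality for all $j\le k$, which gives (a). Conversely,
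equality for $j=k$ gives (b), as we see from the patterns that place all
of $q'$ before $p''$.

It remains to compare (b) with (c). An element $u\in D$ is among the last
$i$ letters of some $p$ if and only if $|D_{>u}|<i$ (list $D_{\ge u}$
last), and dually for $U$. By \eqref{eq:E}, the first two requirements in
(b) are therefore \Ek{} and \Ekd{}. Granting these, the third fails exactly
when there are $u\in P_{<y,\parallel x}$ and $v\in P_{>x,\parallel y}$ with
$u<v$ such that $|D_{>u}|<i$ and $|U_{<v}|<k-i$ for some $i$, that is, such
that $|D_{>u}|+|U_{<v}|\le k-2$. Here $D_{>u}=P_{u<\cdot<y}$ and
$U_{<v}=P_{x<\cdot<v}$, so this is the negation of \Ck{}.
\end{proof}

\section{Geometric input}
\label{sec:geom}

We need the following facts about nonempty compact convex sets in
$\mathbb R^d$. The mixed volume $\V(C_1,\ldots,C_d)$, which we normalize
by $\V(C,\ldots,C)=d!\Vol(C)$, is symmetric, and is linear in each argument
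under nonnegative Minkowski combinations \cite[\S5.1]{Sch14}. Writing
$C[j]$ for $j$ copies of $C$, we thus have
\begin{equation}
\label{eq:mink}
  d!\Vol\big((1-\lambda)C+\lambda C'\big)=
  \sum_{j=0}^d\binom dj(1-\lambda)^{d-j}\lambda^j\,\V(C[d-j],C'[j])
\end{equation}
for $0\le\lambda\le1$. If $e$ is a unit vector and $\pi$ is the orthogonal
projection onto $e^\perp$, then
\begin{equation}
\label{eq:proj}
  \V([0,e],C_2,\ldots,C_d)=\V(\pi C_2,\ldots,\pi C_d),
\end{equation}
where the right side is computed in $e^\perp$ \cite[Theorem 5.3.1]{Sch14}.
Finally, the \emph{Alexandrov--Fenchel inequality}
\cite[Theorem 7.3.1]{Sch14} states that
\begin{equation}
\label{eq:af}
  \V(C,C',C_3,\ldots,C_d)^2\ge
  \V(C,C,C_3,\ldots,C_d)\,\V(C',C',C_3,\ldots,C_d).
\end{equation}
In particular, the mixed volumes in \eqref{eq:mink} are log-concave in $j$.

\subsection{The geometric construction}

Let $O_P$ be the polytope of order-preserving maps $t:P\to[0,1]$. Given
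$0<\lambda<1$ and $0\le c\le1-\lambda$, put
$\phi(r)=\min(\lambda,(r-c)_+)$. Both $\phi(r)$ and $r-\phi(r)$ are
nondecreasing, so each $t\in O_P$ decomposes as
\begin{equation}
\label{eq:cut}
  t=(1-\lambda)t'+\lambda t'',\qquad
  t'_z:=\frac{t_z-\phi(t_z)}{1-\lambda},\qquad
  t''_z:=\frac{\phi(t_z)}{\lambda},
\end{equation}
with $t',t''\in O_P$. Following Kahn and Saks, let
$K_\lambda:=\{t\in O_P:t_y-t_x=\lambda\}$. We regard this as a subset of
$\mathbb R^{P\setminus\{y\}}$ by dropping $t_y$, and write $K=K_0$ and
$L=K_1$.

\begin{lem}[Kahn--Saks]
\label{lem:mvol}
$N_j=\V(K[n-j],L[j-1])$ for $1\le j\le n$.
\end{lem}

\begin{proof}
Let $0<\lambda<1$. Convexity gives
$(1-\lambda)K+\lambda L\subseteq K_\lambda$, and \eqref{eq:cut} with
$c=t_x$ gives the reverse inclusion. Up to null sets, $K_\lambda$ is divided
according to the order of the coordinates into one piece per linear
extension. For an extension with gap $j$, subtract $t_x$ from the
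coordinates between $x$ and $y$, and subtract $\lambda$ from those after
$y$. This volume-preserving map takes the piece onto
\[
  \{0\le r_1\le\cdots\le r_{j-1}\le\lambda\}\times
  \{0\le s_1\le\cdots\le s_{n-j}\le1-\lambda\},
\]
which has volume
$\frac{\lambda^{j-1}}{(j-1)!}\frac{(1-\lambda)^{n-j}}{(n-j)!}$. Now compare
coefficients with \eqref{eq:mink} for $d=n-1$.
\end{proof}

Together with \eqref{eq:af}, this proves Theorem~\ref{thm:ks}.

\subsection{Deleting an element}

We extract just one geometric consequence from equality, by perturbing $K$
and $L$ with a line segment.

\begin{lem}
\label{lem:delete}
Let $P$ be $\rho$-extremal at $k$, let $z\in P\setminus\{x,y\}$, and write
$P-z$ for $P\setminus\{z\}$. Then
\[
  N_k(P-z)=\rho N_{k-1}(P-z)>0,\qquad
  N_{k+1}(P-z)\le\rho N_k(P-z).
\]
\end{lem}

\begin{proof}
Put $\langle C,C'\rangle:=\V(C,C',K[n-k-1],L[k-2])$, so that
\[
  \langle K,K\rangle=N_{k-1},\qquad
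  \langle K,L\rangle=N_k,\qquad
  \langle L,L\rangle=N_{k+1}.
\]
Let $I=[0,e_z]$, where $e_z$ is the coordinate vector of $z$. By
\eqref{eq:af}, the polynomial
\[
  \langle K+sI,L\rangle^2-\langle K+sI,K+sI\rangle\langle L,L\rangle
\]
is nonnegative for $s\ge0$. It vanishes at $s=0$, so its linear coefficient
is nonnegative: $N_k\langle I,L\rangle\ge N_{k+1}\langle I,K\rangle$.
Exchanging $K$ and $L$ gives
$N_k\langle I,K\rangle\ge N_{k-1}\langle I,L\rangle$. Hence
$\langle I,L\rangle=\rho\langle I,K\rangle$.

Any order-preserving map $t:P-z\to[0,1]$ extends to $P$, by setting
$t_z=\max(\{0\}\cup\{t_w:w<z\})$. The projections of $K$ and $L$ along
$e_z$ are therefore the corresponding polytopes of $P-z$. By
\eqref{eq:proj} and Lemma~\ref{lem:mvol},
\[
  \langle I,K\rangle=N_{k-1}(P-z),\qquad \langle I,L\rangle=N_k(P-z).
\]
This proves the claimed identity. Erasing $z$ from an extension with gap
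$k$ leaves gap $k-1$ or $k$, so at least one of these two numbers is
positive, and hence both are. The remaining inequality is now
Theorem~\ref{thm:ks} for $P-z$.
\end{proof}

\subsection{A second log-concave sequence}

The following variant of Lemma~\ref{lem:mvol} is needed only for the
doubling progressions. Assume that $D$ and $U$ are nonempty, and let
$m=|Q|=n-2$. For a linear extension $\sigma:Q\to[m]$, define
\begin{equation}
\label{eq:delta}
  \alpha(\sigma):=\min_{v\in U}\sigma(v),\qquad
  \beta(\sigma):=\max_{u\in D}\sigma(u),\qquad
  \delta(\sigma):=\beta(\sigma)-\alpha(\sigma).
\end{equation}
For $j\in\mathbb Z$, let $G_j$ be the number of $\sigma$ with
$\delta(\sigma)\le j$.

\begin{lem}
\label{lem:G}
$G_j^2\ge G_{j-1}G_{j+1}$ for $1\le j<m$.
\end{lem}

\begin{proof}
Let $R_\lambda:=\{t\in O_Q:\max_Dt-\min_Ut\le\lambda\}$, so that
$R_1=O_Q$. We claim that $R_\lambda=(1-\lambda)R_0+\lambda R_1$ for
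$0<\lambda<1$. The inclusion $\supseteq$ follows from convexity. Given
$t\in R_\lambda$, apply \eqref{eq:cut} with $c=\min(\min_Ut,1-\lambda)$.
We have $t\le c+\lambda$ on $D$ and $t\ge c$ on $U$, so
$\max_Dt'\le c/(1-\lambda)\le\min_Ut'$. Thus $t'\in R_0$, proving the claim.

Now let $t$ be uniformly distributed on $[0,1]^Q$. The ordering $\sigma$ of
its coordinates is uniform, and is independent of the order statistics
$t_{(1)}<\cdots<t_{(m)}$. Almost surely, $t\in R_\lambda$ if and only if
$\sigma$ is a linear extension and $t_{(\beta)}-t_{(\alpha)}\le\lambda$.
Fix $\sigma$. If $\delta\ge1$, then $t_{(\beta)}-t_{(\alpha)}$ has the law
of $t_{(\delta)}$, because the spacings of the order statistics are
exchangeable. The inequality then has the same probability as the event
that at least $\delta$ coordinates lie in $[0,\lambda]$. This is also true
for $\delta\le0$, when both events are certain. Summing over $\sigma$,
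\[
  m!\Vol(R_\lambda)=\sum_{j=0}^m\binom mj(1-\lambda)^{m-j}\lambda^j\,G_j.
\]
So $G_j=\V(R_0[m-j],R_1[j])$ for $0\le j\le m$, and \eqref{eq:af} applies.
\end{proof}

\section{Hereditary structure}
\label{sec:peel}

Lemma~\ref{lem:delete} shows that deleting an element preserves the first
ratio of a geometric progression and cannot increase the second. We now
show that the second ratio is preserved as well, provided that the element
is minimal and \Ek{} fails.

\begin{prop}
\label{prop:peel}
If $P$ is $\rho$-extremal at $k$ and \Ek{} fails, then $P_{\ge x}$ is
$\rho$-extremal at $k$.
\end{prop}

\begin{proof}
We use induction on $|P|$. Let $Z$ be the set of minimal elements of $P$
other than $x$; it is disjoint from $P_{\ge x}$. If $Z=\varnothing$, then
$P=P_{\ge x}$ and we are done. Otherwise, sort the linear extensions by
their first letter to get
\begin{equation}
\label{eq:first}
  N_j(P)=S_j+\sum_{z\in Z}N_j(P-z),
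\end{equation}
where $S_j$ counts the extensions with gap $j$ that begin with $x$. By
Lemma~\ref{lem:delete} and subtraction, $S_k=\rho S_{k-1}$.

We claim that $S_{k+1}\le\rho S_k$. We may assume $S_{k+1}>0$. Then $x$ is
minimal, so by \eqref{eq:E} the failure of \Ek{} means that $|D|<k$. In an
extension counted by $S_{k+1}$, one of the $k$ letters between $x$ and $y$
is therefore not below $y$. The first move of Lemma~\ref{lem:eject} keeps
$x$ in front, so $S_k>0$. Moreover, $S_j$ is the number $N_j$ of the poset
obtained from $P$ by declaring $x$ to be below all other elements.
Theorem~\ref{thm:ks} now gives $S_{k+1}\le S_k^2/S_{k-1}=\rho S_k$, as
claimed.

Thus, as $j$ goes from $k$ to $k+1$, each term on the right of
\eqref{eq:first} becomes at most $\rho$ times as large, while their sum
becomes exactly $\rho$ times as large. There must be equality in every
term. Hence $P-z$ is $\rho$-extremal at $k$ for all $z\in Z$.

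As $(P-z)_{\ge x}=P_{\ge x}$, it remains to choose $z\in Z$ so that \Ek{}
still fails in $P-z$. If $|D|<k$, any $z$ will do. Otherwise $|D_{>u}|<k$
for some $u<x$, and any $z\ne u$ will do. The only case left is
$Z=\{u\}$. Then $u$ is the least element of $P$, so
$|D\setminus\{u\}|=|D_{>u}|<k$, and we can take $z=u$.
\end{proof}

\begin{cor}
\label{cor:main}
Let $P$ be $\rho$-extremal at $k$.
\begin{enumerate}
\item At least one of \Ek{} and \Ekd{} holds.
\item $\rho\ge1$.
\item If $\rho>1$, then both \Ek{} and \Ekd{} hold.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Suppose both fail. By Proposition~\ref{prop:peel}, $P_{\ge x}$ is
$\rho$-extremal at $k$. Condition \Ekd{} depends only on $P_{\ge x}$, so it
fails there too. By the dual of the proposition, $P_{x\le\cdot\le y}$ is
$\rho$-extremal at $k$. But all linear extensions of this poset have the
same gap, which is a contradiction.

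(b) By (a) and duality we may assume \Ek{}. Then $N_{k+1}\ge N_k$ by
Lemma~\ref{lem:swap}(a).

(c) By duality, it suffices to show that $\rho\le1$ if \Ek{} fails. In that
case $P_{\ge x}$ is $\rho$-extremal at $k$; in particular, its size $\ell$
is at least $k+2$. Form $P'$ by adjoining $x$ to $P_{>x}$ as a
\emph{greatest} element, and mark the pair $y<x$. The bijection
$xw\mapsto wx$ between the linear extensions of $P_{\ge x}$ and of $P'$
turns gap $j$ into gap $\ell-j$. So $P'$ is $\rho^{-1}$-extremal at
$\ell-k$, and (b) gives $\rho^{-1}\ge1$.
\end{proof}

\section{Proof of the main results}
\label{sec:proof}

Throughout this section, $P$ is $\rho$-extremal at $k$. By
Corollary~\ref{cor:main}(b), there are two cases to consider.

\subsection{The case \texorpdfstring{$\rho=1$}{rho=1}}

This case is now immediate.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Only (a)$\Rightarrow$(c) remains. By Corollary~\ref{cor:main}(a) and
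duality, we may assume \Ek{}. Then $B_k=N_k-N_{k-1}=0$ by
Lemma~\ref{lem:swap}(a), and \Mk{} follows from Lemma~\ref{lem:swap}(b).
\end{proof}

\subsection{The case \texorpdfstring{$\rho>1$}{rho>1}}

Assume now that $\rho>1$. By Corollary~\ref{cor:main}(c), both \Ek{} and
\Ekd{} hold; in particular, $D$ and $U$ are nonempty. With the notation
\eqref{eq:delta}, define for every $j\in\mathbb Z$
\[
  T_j:=\sum_\sigma\big(j-\delta(\sigma)\big)_+,
  \qquad\text{so that}\qquad T_{j+1}-T_j=G_j.
\]
Here $\sigma$ runs over the linear extensions of $Q$. We first show that
the progression starts at the very beginning of the sequence.

\begin{lem}
\label{lem:initial}
For $0\le j\le k$, we have $N_{j+1}=T_j=\rho^jT_0>0$.
\end{lem}

\begin{proof}
A linear extension of $P$ with gap $j+1$ arises from a unique $\sigma$ by
inserting $x$ after its first $i$ letters and $y$ after its first $i+j$
letters. For $x$ to precede $U$ and $y$ to follow $D$, we need exactly that
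\[
  \beta-j\le i\le\alpha-1,
\]
which leaves $(j-\delta)_+$ values of $i$. The other constraints are
automatic. Indeed, \eqref{eq:E} gives $\beta\ge k$ and
$\beta\ge\sigma(u)+k$ for $u<x$, whence $i\ge0$ and $i\ge\sigma(u)$.
Dually, $i+j\le|Q|$ and $i+j<\sigma(v)$ for $v>y$. Thus $N_{j+1}=T_j$.

By hypothesis, $T_{j+2}=\rho T_{j+1}=\rho^2T_j>0$ holds for $j=k-2$.
Suppose that it holds for some $1\le j\le k-2$. Then
$G_{j+1}=\rho G_j>0$, as $\rho>1$. Theorem~\ref{thm:ks} and
Lemma~\ref{lem:G} give
\[
  \rho T_{j-1}\le T_j,\qquad \rho G_{j-1}\le G_j.
\]
The sum of these inequalities is $\rho T_j\le T_{j+1}$, which is an
equality. Hence $\rho T_{j-1}=T_j$, and we conclude by downward induction
on $j$.
\end{proof}

The ratio is determined by the values of $T_j$ at negative indices.

\begin{lem}
\label{lem:two}
We have $\rho=2$, and $P$ is split.
\end{lem}

\begin{proof}
As $N_1>0$, the set $D\cap U=P_{x<\cdot<y}$ is empty. So $\delta$ never
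vanishes, and no element of $U$ is below an element of $D$. If
$\delta(\sigma)=1$, the first letter from $U$ directly precedes the last
letter from $D$, and interchanging the two gives a linear extension of $Q$
with $\delta=-1$. This map is injective. We have shown that
\[
  G_{-1}=G_0,\qquad G_1-G_0\le G_{-1}-G_{-2}.
\]
By Lemma~\ref{lem:initial}, $G_0=(\rho-1)T_0$ and $G_1=\rho G_0$. Hence
$G_{-2}\le(2-\rho)G_0$, and
\begin{equation}
\label{eq:neg}
  T_{-1}=T_0-G_{-1}=(2-\rho)T_0,\qquad
  T_{-2}=T_{-1}-G_{-2}\ge(2-\rho)^2T_0.
\end{equation}

Let $\widetilde P$ be the poset on $Q\cup\{x,y\}$ generated by the order of
$Q$ and the relations $u<y<x<v$ for $u\in D$ and $v\in U$, with marked pair
$y<x$. Since the lower set $D$ and the upper set $U$ are disjoint, these
relations create no cycle, and we have $\widetilde P_{<y}=D$,
$\widetilde P_{>x}=U$ and $\widetilde P_{y<\cdot<x}=\varnothing$. Inserting
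$y$ after the first $i$ letters of $\sigma$ and $x$ after the first $i+j$
gives a linear extension of $\widetilde P$ exactly when
$\beta\le i\le\alpha-1-j$. Therefore
\[
  N_{j+1}(\widetilde P)=T_{-j}\qquad\text{for all }j\ge0.
\]

As $T_{-1}\ge0$, \eqref{eq:neg} gives $\rho\le2$. If $\rho<2$, then
Theorem~\ref{thm:ks} for $\widetilde P$ forces equality in \eqref{eq:neg},
so that $\widetilde P$ is $(2-\rho)$-extremal at $2$. Since $2-\rho<1$, this
contradicts Corollary~\ref{cor:main}(b). Thus $\rho=2$ and
$N_2(\widetilde P)=0$. By Lemma~\ref{lem:vanish} for $\widetilde P$, the
latter means that $|D|+|U|\ge n-2$. So the disjoint sets $D$ and $U$ cover
$Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
If $N_k^2=N_{k-1}N_{k+1}>0$, then $P$ is $\rho$-extremal at $k$ for
$\rho=N_{k+1}/N_k$. Corollary~\ref{cor:main}(b) and Lemma~\ref{lem:two} show
that $\rho\in\{1,2\}$. The converse is clear.
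\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
If (a) holds, then $P$ is split by Lemma~\ref{lem:two}, and
$N_{k+1}=2^kN_1$ by Lemma~\ref{lem:initial}. Lemma~\ref{lem:split} now
gives (b) and (c), and it also shows that each of them implies (a).
\end{proof}

\subsection{An explicit example}

The hypothesis that \Ek{} fails cannot be dropped from
Proposition~\ref{prop:peel}. Take the six-element poset of
\cite[\S5.5]{vHYZ24}, which under our convention is generated by
\[
  z_1<z_2<y,\qquad x<z_3<z_4,\qquad x<y.
\]
It has $(N_1,N_2,N_3)=(1,2,4)$, whereas $P_{\ge x}$ has $(1,1,1)$. Here
$Z=\{z_1\}$, and for $j=1,2,3$ the decomposition \eqref{eq:first} reads
\[
  (1,2,4)=(0,0,1)+(1,2,3).
\]
The second summand behaves as Lemma~\ref{lem:delete} predicts. The first is
log-concave, but violates $S_3\le2S_2$ because it begins with two zeros. In
the proof of Proposition~\ref{prop:peel}, the failure of \Ek{} serves only
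to exclude this possibility.

\begin{thebibliography}{99}

\bibitem{CP23}
S.~H. Chan and I.~Pak.
\newblock Linear extensions of finite posets, 2023.
\newblock arXiv:2311.02743.

\bibitem{CP24}
S.~H. Chan and I.~Pak.
\newblock Log-concave poset inequalities.
\newblock {\em J. Assoc. Math. Res.}, 2(1):53--153, 2024.

\bibitem{CPP23}
S.~H. Chan, I.~Pak, and G.~Panova.
\newblock Extensions of the Kahn--Saks inequality for posets of width two.
\newblock {\em Comb. Theory}, 3(1):Paper No.~8, 2023.

\bibitem{KS84}
J.~Kahn and M.~Saks.
\newblock Balancing poset extensions.
\newblock {\em Order}, 1(2):113--126, 1984.

\bibitem{Sch14}
R.~Schneider.
\newblock {\em Convex bodies: the Brunn--Minkowski theory}.
\newblock Cambridge University Press, second edition, 2014.

\bibitem{SvH23}
Y.~Shenfeld and R.~van Handel.
\newblock The extremals of the Alexandrov--Fenchel inequality for convex
polytopes.
\newblock {\em Acta Math.}, 231(1):89--204, 2023.

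\bibitem{Sta81}
R.~P. Stanley.
\newblock Two combinatorial applications of the Aleksandrov--Fenchel
inequalities.
\newblock {\em J. Combin. Theory Ser. A}, 31(1):56--65, 1981.

\bibitem{vHYZ24}
R.~van Handel, A.~Yan, and X.~Zeng.
\newblock The extremals of the Kahn--Saks inequality, 2023.
\newblock arXiv:2309.13434.

\bibitem{Vir26}
J.~Virtanen.
\newblock An inclusion coupling of prefix laws and the Chan--Pak rank
inequality for all finite posets, 2026.
\newblock arXiv:2610.25227.

\bibitem{Yan24}
A.~Yan.
\newblock Log-concavity in combinatorics, 2024.
\newblock arXiv:2404.10284.

\end{thebibliography}

\end{document}
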